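\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Does the Load Scale with the Degree?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shortest path load of individual nodes, up to a power of
$\log N$, in Weibull networks grown by sublinear preferential attachment
with $m\ge2$ links per node. The load is a stretched exponential of the
degree, and not a power as simulations have suggested. Its distribution has
a power-law tail with exponent 2 for every attachment exponent below one,
and the largest load is an explicit power of $N$. All results are proved.
\end{abstract}

\maketitle

\section{Introduction}

In the random graphs of Erd\H os and R\'enyi~\cite{er} all nodes play the
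same role. A growing network is different, because its early nodes have more
time to collect links. Barab\'asi and Albert showed that attachment in
proportion to the degree $d$ produces a power-law degree
distribution~\cite{ba}. With attachment in proportion to $d^\alpha$ and
$0<\alpha<1$, the tail is of Weibull type instead~\cite{krl}.

For a communication network the important quantity is the \emph{load}, or
betweenness: the traffic through a node when all pairs communicate along
shortest paths. Simulations of scale free networks gave power laws for its
distribution~\cite{goh} and for its dependence on the degree~\cite{barth}.
Narayan and Saniee argued that, for linear attachment, the load is inversely
proportional to the tail of the degree distribution~\cite{ns}. For growing
trees, where routes are unique, there are mean-field results~\cite{sak} and
exact ones~\cite{br,fvk,cdl}. With $m\ge2$ links per node the routes
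compete, and we know of no proved law for the load in the published
literature.

P\'eli and Papp~\cite{pp} simulated the family $0\le\alpha\le1$ with $m=3$.
They proposed the scaling $l\sim d^{\beta(\alpha)}$ between load and degree,
and a Weibull load distribution for $\alpha<1$. In this paper we find the
asymptotic laws for all $0\le\alpha<1$ and $m\ge2$, and both turn out to have
a different form. In a network of $N$ nodes, the load of node $i=N^{1-s}$,
with $s$ bounded away from 1, is $N^{\Phi(s)}$ up to a power of $\log N$.
The function $\Phi$ is explicit. As a consequence,
\begin{equation}
 \log l\simeq\frac{\lambda}{1-\alpha}\,d^{1-\alpha}
 \qquad\text{for }\log\log N\ll d^{1-\alpha}\ll\log N,
 \label{intro}
\end{equation}
where $\lambda$ is the constant that governs the degree distribution.

The closest rigorous work concerns distances under the affine rule
$d+\text{const}$. Van der Hofstad and Zhu found the typical distance by
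first and second moments of path counts~\cite{hz}, using a growth rate
computed in Ref.~\cite{hhr}. Du, Gong, Li and Zhu obtained the diameter by
joining large neighborhoods through late nodes~\cite{dglz}. We borrow both
strategies. We also use the known descriptions of degrees by birth
processes~\cite{rtv} and of paths by walks in logarithmic time~\cite{dm}.
The P\'olya urn representation behind Refs.~\cite{hz,dglz} is not available
for $d^\alpha$, and the load requires finer estimates than the leading order
of the distance. We therefore prove all the network estimates that we need.

In Section II we define the model and state the main theorem. In Section III
we estimate the probability of a path, and in Section IV we prove the
theorem. Section V derives the load--degree relation and the load
distribution, while Section VI finds the bottleneck of the network.

\section{The model}

Fix $m\ge2$ and $0\le\alpha<1$. The network $G_N$ has nodes $1,\dots,N$.
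Node 1 starts with degree $m$, carried by dangling half-links. Node $j\ge2$
owns the links $(j,1),\dots,(j,m)$, which choose their targets one after the
other. The target is $u<j$ with probability
\begin{equation}
 \frac{d_u^\alpha}{S},\qquad S=\sum_{u<j}d_u^\alpha\in[j-1,\,2mj],
 \label{rule}
\end{equation}
computed from the current degrees. Parallel links are kept.

Every ordered pair of nodes sends one unit of traffic along shortest paths,
with ties split in any way. The load $l_i$ is the traffic that visits node
$i$, end points included, divided by $N$. This agrees with the definition of
Ref.~\cite{pp} within a constant factor.

We write $L=\log N$ and call $\tau_u=\log(N/u)$ the \emph{age} of $u$. The
positive constants $c$ and $C$ depend only on fixed parameters and may change
from line to line. Throughout, $N$ is large, and ``w.h.p.'' means with
probability tending to one.

Let
\begin{equation}
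 A_d(z)=\sum_{k\ge d}\prod_{j=d}^{k}\frac{j^\alpha}{j^\alpha+\lambda z},
 \qquad A=A_m,
\end{equation}
where $\lambda>0$ is the unique value for which $A(1)=m$. Comparison with an
integral gives $A_d(z)\le C d^\alpha$ for fixed $z>0$.

We shall see that the degree of a node, as a function of its age, is close
to the birth process $\xi_t$ that starts at $m$ and jumps from $d$ to $d+1$
at rate $d^\alpha/\lambda$. Let $\mu_k(t_1,\dots,t_k)$ be the density of
$k$-tuples of distinct jump times of $\xi$, with $\mu_0=1$. The holding times
are independent exponentials, so $\int e^{-zt}\mu_1(t)\,dt=A(z)$ and
\begin{equation}
 B(z):=\iint e^{-(1-z)t-zt'}\mu_2(t,t')\,dt\,dt'
 =\sum_{k\ge m}\bigl[A_{k+1}(z)+A_{k+1}(1-z)\bigr]
 \prod_{j=m}^{k}\frac{j^\alpha}{j^\alpha+\lambda}.
\end{equation}
For $0<z<1$, let $\nu_z$ be the larger root of
\begin{equation}
 \bigl[\nu_z-A(z)\bigr]\bigl[\nu_z-A(1-z)\bigr]=\frac{m-1}{m}\,B(z).
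 \label{nu}
\end{equation}
Put $\nu=\nu_{1/2}$, which exceeds $m$, and $K=L/\log\nu$. Finally, for
$s\ge0$ let
\begin{equation}
 \Phi(s)=\min_{0<z\le1/2}
 \Bigl\{2zs+\frac{\log\nu_z}{\log\nu}-1\Bigr\}.
 \label{Phi}
\end{equation}

\begin{theorem}\label{main}
For every $\epsilon\in(0,1)$ there are constants $c,C>0$ and events
${\cal G}_N$ with $\Prob({\cal G}_N)\to1$ such that, for all
$N^\epsilon\le i\le N$ and $C\log L\le y\le cL$,
\begin{equation}
 \Prob\Bigl({\cal G}_N\ \text{and}\
 \bigl|\log l_i-L\,\Phi(\tau_i/L)\bigr|>y\Bigr)\le e^{-cy}.
\end{equation}
In particular, $l_i=N^{\Phi(\tau_i/L)}(\log N)^{O(1)}$ w.h.p.
\end{theorem}

We begin with two facts about the growth process. While $d_u\le D$, the
conditional probabilities of hitting $u$ add up to at most $CD^\alpha L$.
Chernoff's bound therefore gives
\begin{equation}
 \Prob\bigl(\max_u d_u>D\bigr)\le Ne^{-cD}
 \qquad\text{if }D^{1-\alpha}\ge CL .
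 \label{maxdeg}
\end{equation}
The same bound holds for $\xi_{L+1}$. The second fact is that $S$ is nearly
deterministic.

\begin{lemma}\label{norm}
There is $\gamma\in(0,1)$ such that, for large $j$ and with probability at
least $1-\exp(-j^\gamma)$, all links of node $j$ see
$|S/(\lambda mj)-1|\le j^{-\gamma}$.
\end{lemma}

\begin{proof}
Number the links $e=1,2,\dots$, and let $n=mj+O(1)$ be the number of a link
of node $j$. Let $X_e(d)$ count the nodes of degree $d$ available to link
$e$. Define a matrix on the unit vectors by
${\cal L}{\bf1}_d=d^\alpha({\bf1}_{d+1}-{\bf1}_d+{\bf1}_m/m)$. Then
$X_e=Y_e+M_e$, where $Y_1=X_1$ and $Y_{e+1}=Y_e+{\cal L}X_e/S_e$. Up to a
rounding error of at most one, each coordinate of $M_e$ is a martingale with
bounded increments.

Fix a small $\zeta>0$. By (\ref{maxdeg}) and Azuma's inequality, outside an
event of probability $\exp(-n^{\zeta/2})$ all degrees are at most $n^\zeta$,
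and $|M_e(d)|\le n^{1/2+\zeta}$ for all $e\le n$ and all $d$. The vectors
below are then supported on $d\le n^\zeta+3$.

The function $h(d)=A_d(1)$ satisfies $h(m)=m$, $c\le h(d)\le Cd^\alpha$ and
$(d^\alpha+\lambda)h(d)=d^\alpha[1+h(d+1)]$. The last identity says that
$\langle h,{\cal L}x\rangle=\lambda\langle h,x\rangle$. Put
$\|x\|=\sum_d h(d)|x(d)|$ and $\kappa=\inf_d d^\alpha/h(d)>0$. For
$e\ge n^{3/4}$, the relevant columns of
$I+({\cal L}-\kappa{\bf1}_mh^T/m)/S_e$ are nonnegative. Hence
\[
 \|(I+{\cal L}/S_e)U\|\le\bigl[1+(\lambda-\kappa)/S_e\bigr]\|U\|
 \qquad\text{if }\langle h,U\rangle=0 .
\]
We apply this to $U_e=({\cal L}-\lambda)Y_e$, which obeys
\[
 U_{e+1}=(I+{\cal L}/S_e)U_e+({\cal L}-\lambda){\cal L}M_e/S_e .
\]
Meanwhile $\langle h,Y_e\rangle$ is of order $e$ and is multiplied by
$1+(\lambda+o(1))/S_e$ in each step. For small $\zeta$, the ratio
$r_e=\|U_e\|/\langle h,Y_e\rangle$ thus satisfies
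\[
 r_{e+1}\le\Bigl(1-\frac{\kappa}{2S_e}\Bigr)r_e+\frac{n^{-1/5}}{S_e},
 \qquad n^{3/4}\le e<n .
\]
Its initial value is $O(n^\zeta)$, and $\sum_e1/S_e\ge c\log n$ over this
range. Taking $\zeta$ small enough gives $r_n\le n^{-c}$, so that
$\|({\cal L}-\lambda)X_n\|=O(n^{1-c})$. The coordinates of
$({\cal L}-\lambda)X_n$ add up to $S_n/m-\lambda(j-1)$, which proves the
lemma.
\end{proof}

\section{Estimation of the path probabilities}

Fix an integer $q\ge4$; only Section VI needs $q>4$. A \emph{pattern} $H$
prescribes the targets of at most $2qL$ links, and uses no node as a target
more than $q$ times. Its \emph{weight} is
\begin{equation}
 w(H)=\prod_{(j,a)\in H}\frac1{mj}\;
 \prod_u\mu_k\Bigl(\log\frac{j_1}{u},\dots,\log\frac{j_k}{u}\Bigr),
\end{equation}
where $j_1,\dots,j_k$ are the owners of the links of $H$ with target $u$.

The density $\mu_k$ is the expected product of the jump rates at the times
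$t_1,\dots,t_k$, for a copy of $\xi$ that receives an extra jump at each of
these times. The rates are at least $1/\lambda$, and the moments of $\xi_t$
grow polynomially in $t$. A time derivative only inserts one more rate.
For $k\le q+2$ and times up to $L+1$, we thus have
\begin{equation}
 c\le\mu_k\le L^C,\qquad \mu_k\ \text{is $L^C$-Lipschitz}.
 \label{mu}
\end{equation}
This has two consequences. Moving a node within its cell $[u,u+1)$ changes a
weight by a factor $1+O(L^C/u)$, so sums over nodes can be replaced by
integrals. Also, gluing two patterns at a bounded number of nodes gives a
weight at most $L^C$ times the product of their weights.

The oldest nodes need separate treatment. Put $D=L^{4/(1-\alpha)}$ and
$N_0=\lceil L^{C_0}\rceil$, with $C_0$ large. Let $\bar G$ be the network
obtained by merging the nodes $1,\dots,N_0$ into a single \emph{core} node,
labeled $N_0$, and deleting the links inside it.

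\begin{lemma}\label{pattern}
Let $u_0>N_0$ and $\delta=L^Cu_0^{-\gamma}$, with an exponent $C$ that does
not depend on $C_0$.

(i) If all nodes of $H$ are at least $u_0$, then
$\Prob(H\subset G_N)=(1+O(\delta))\,w(H)$.

(ii) Every pattern on $N_0,\dots,N$ has
$\Prob(H\subset\bar G)\le L^{O(1)}w(H)$.

(iii) For distinct $i,i'\ge u_0$, the final degrees $(d_i,d_{i'})$ are within
total variation distance $O(\delta)$ of independent copies of $\xi_{\tau_i}$
and $\xi_{\tau_{i'}}$. Moreover,
$\Prob(d_i\ge d)\le2\Prob(\xi_{\tau_i}\ge d)+e^{-L^3}$.
\end{lemma}

\begin{proof}
We take $C_0$ so large that $\delta=o(1)$. Let $\cal E$ be the event that no
degree exceeds $D$ and that the estimate of Lemma~\ref{norm} holds for all
$N_0<j\le N$. It fails with probability at most $e^{-L^3}$, which is
negligible against $w(H)\ge e^{-O(L^2)}$.

Let $V$ be the set of targets of $H$ outside the core. A \emph{record} lists
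the links that hit each node of $V$. We may pretend that, from the first
violation of $\cal E$ on, each available $u\in V$ is hit with probability
$\min(d_u,D)^\alpha/(\lambda mj)$ and the core is never hit. Multiplying the
conditional probabilities link by link, we find that a record with degrees at
most $D$ has probability
\begin{equation}
 (1+O(\delta))\prod_{\rm hits}\frac{d_u^\alpha}{\lambda mj}\,
 \exp\Bigl(-\sum_{(j,a)}\ \sum_{u\in V,\,u<j}
 \frac{d_u^\alpha}{\lambda mj}\Bigr),
 \label{record}
\end{equation}
where $d_u$ is the current degree. Indeed, there are at most $L^C$ hits, each
with relative error $O(u_0^{-\gamma})$. The misses cause an error of at most
$\sum_{j>u_0}L^Cj^{-1-\gamma}$ in the exponent.

Now give link $(j,a)$ the time slot from $\log(j+\frac{a-1}m)$ to
$\log(j+\frac am)$. For each $u\in V$, start an independent copy of $\xi$ at
time $\log(u+1)$. The probability that the copies jump exactly as the record
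prescribes is again given by (\ref{record}).

Call an outcome \emph{regular} if no slot contains two jumps and no copy
exceeds $D$. Let $\Xi$ count the ways of choosing, for every link of $H$, a
jump of its target in its slot. On regular outcomes $\Xi$ is the indicator
of $H$, and (\ref{mu}) gives $\E\,\Xi=(1+O(\delta))w(H)$.

It remains to bound the share of $\E\,\Xi$ that comes from irregular
outcomes. A doubly occupied slot needs one extra jump in a slot of $H$, or
two extra jumps in a common slot. By (\ref{mu}) and independence, these have
a share of at most $L^C(1/u_0+\sum_{j>u_0}j^{-2})$. The Cauchy--Schwarz
inequality, applied to one copy at a time, bounds the share of copies
exceeding $D$ by $N^Ce^{-cD}$. This proves (i).

For (ii), each of the at most $q$ links into the core has conditional
probability at most $N_0D/(j-1)$. We insert these factors in
(\ref{record}) and use $\mu_k\ge c$. For (iii) we take $H$ empty and
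$V=\{i,i'\}$. The copy of node $i$ runs for a time between $\tau_i-1/i$ and
$\tau_i$, and the outcome is irregular with probability $O(\delta)$.
\end{proof}

Next we sum the weights of paths. A step is \emph{up} if it leads to an
older node, and \emph{down} otherwise. We sum over the link indices $a$, and
replace the sum over each new node $u$ by $\int u\,d\tau$. An up step of size
$t$ in age then contributes $e^{-t}dt$, and a down step contributes $dt$. A
local maximum of the age contributes $\mu_2$, and every other target
contributes $\mu_1$. A local minimum owns both of its links, whose indices
must differ, so it contributes $(m-1)/m$.

The weight therefore factorizes at the local minima. We call a run of up
steps followed by a run of down steps a \emph{mountain}, and include one
factor $(m-1)/m$ in its weight. Let $J$ be its number of links and $T$ its
net change of age. After multiplication by $\nu_z^{-J}e^{zT}$, the total
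weight of all mountains is
\begin{equation}
 \frac{m-1}{m}\,\frac{B(z)}{\nu_z^2}\sum_{k,k'\ge0}
 \Bigl(\frac{A(1-z)}{\nu_z}\Bigr)^{k}\Bigl(\frac{A(z)}{\nu_z}\Bigr)^{k'}=1,
 \label{mass}
\end{equation}
by (\ref{nu}). The tilted weight is thus a probability law $Q_z$. Under it,
$J$ and the sum of the step sizes have exponential moments, and $(J,T)$ has a
nonsingular covariance matrix. All our estimates are uniform for $z$ in
compact subsets of $(0,1)$.

Put $g(z)=\log\nu_z$. Differentiating (\ref{mass}) twice gives
\begin{equation}
 \E T=g'(z)\,\E J,\qquad g''(z)\,\E J=\E\bigl[T-g'(z)J\bigr]^2>0 .
\end{equation}
Also, $g$ is symmetric about $1/2$, and it diverges at $0$ because
$\nu_z>A(z)\ge1/(\lambda z)$. The minimum in (\ref{Phi}) is therefore
attained at the unique $z=z(s)$ with $g'(z)=-2s\log\nu$, and $\Phi'(s)=2z(s)$.
It follows that $\Phi$ is increasing and strictly concave, with
\begin{equation}
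 \Phi(s)=s-O(s^2),\qquad 0<\Phi(1)<1 .
 \label{shape}
\end{equation}

\begin{lemma}\label{upper}
For $1\le k\le2L$, the total weight of the $k$-link paths from $u$ to $v$ on
the nodes $N_0,\dots,N$ satisfies
\begin{equation}
 W_k(u,v)\le L^C\nu_z^k\,u^{-z}v^{z-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u'$ be the node before $v$. The last link contributes at most
$L^C/\max(u',v)\le L^Cu'^{-z}v^{z-1}$. It remains to show that the paths from
$u$ with $k-1$ links and a free end $u'$ have bounded total weight after
multiplication by $\nu_z^{-(k-1)}(u/u')^z$. This factor is the tilt used in
(\ref{mass}).

Such a path consists of a run of down steps, a sequence of mountains and a
run of up steps, any of which may be empty. The two runs give convergent
geometric series. The mountains give the probability that the partial sums of
$J$ under $Q_z$ hit a given value, which is at most one.
\end{proof}

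For the lower bound we need many paths whose age falls along a straight line.

\begin{lemma}\label{line}
Fix $\eta>0$. Join $r$ independent mountains of law $Q_z$, where
$cL\le r\le L$, and put $\vartheta=-g'(z)$. With probability at least
$L^{-C}$, the following hold together.

(a) The sum of the vectors $(J,T)$ is $r\,\E(J,T)+O(1)$.

(b) All partial sums of $T-\E T$ are at least $-C$.

(c) Along any $k$ consecutive links, the change of age differs from
$-\vartheta k$ by at most $\eta k+C\log L$.
\end{lemma}

\begin{proof}
Suppose that the centered sum of $(J,T)$ has norm at most $\sqrt p$ when $p$
mountains remain. If $p$ exceeds a constant, the central limit theorem shows
that the same is true for $\lfloor p/2\rfloor$ with probability at least $c$.
We iterate this $O(\log r)$ times and apply Chebyshev's inequality to the
last few mountains. Thus (a) has probability at least $r^{-C}$.

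Given (a), the cyclic shift that starts at the minimum of the partial sums
satisfies (b); this is the classical argument of Ref.~\cite{spitzer}. So (a)
and (b) hold together with probability at least $r^{-C-1}$.

Finally, $T+\vartheta J$ is centered. Apply Chernoff's bound to every block
of consecutive mountains, and to the length and the step sizes of every
single mountain. If the constant in (c) is large, then (c) fails with
probability smaller than any prescribed power of $1/L$.
\end{proof}

\section{Estimation of the network load}

The proof of Theorem~\ref{main} has three parts. We first construct many
shortest paths through a given node. These paths yield a bound on the
diameter, which in turn bounds the load from above.

\begin{lemma}\label{lower}
Let $N^\epsilon\le v\le N$ and $s=\tau_v/L$, and let $R$ be an integer with
$C\log L\le R\le cL$. With probability at least $1-e^{-cR}$, there are at
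least $N^{1+\Phi(s)}e^{-CR}$ ordered pairs at distance at most $K$ whose only
shortest path passes through $v$.
\end{lemma}

\begin{proof}
Take $z=z(s)$, so that $\vartheta=2s\log\nu$ and $\vartheta K/2=\tau_v$. Put
$\eta=\frac\epsilon2\log\nu$. We will fix a large constant $b$, and then take
the constant in $R\le cL$ small enough.

\emph{Arms.} A random \emph{arm} of type $a\in\{1,2\}$ is a path from $v$
made of a stem and an independent body.

The stem has $R$ up steps. The first uses link $(v,a)$, and the other $R-1$
link indices are uniform. The step sizes are independent with density
$e^{-t}\mu_1(t)/m$, conditioned on their sum being within a factor 2 of its
mean. This condition has probability $1-O(e^{-cR})$.

The body has $r=\lfloor(K/2-bR)/\E J\rfloor$ mountains of law $Q_z$,
conditioned on (a)--(c), with uniform admissible link indices. We round the
positions $Ne^{-\tau}$ down to integers, and discard the arm if two nodes
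coincide. Let $Q(\pi)$ be the probability of obtaining the path $\pi$.

All ages on an arm are positive. This follows from (b), the rise of the stem
and $r\,\E T\ge-\tau_v$. By (a), the arm has $|\pi|=K/2-(b-1)R+O(1)$ links,
and its end has age $O(R)$. Applying (c) backwards from the end, we see that
the node $u_k$ reached after $k$ links has
\[
 \tau_{u_k}\le(\vartheta+\eta)(K/2-k)+C'R ,
\]
with $C'$ independent of $b$. Since $s\le1-\epsilon$, a large $b$ and a small
$c$ give
\begin{equation}
 u_k\ge N^{\epsilon/2},\qquad \nu^k u_k^{-1/2}\le e^{-R}.
 \label{barrier}
\end{equation}
By (\ref{mu}) each step size has a conditional density at most $L^C$ before
we impose (a)--(c). The discarded mass is therefore at most
$L^CN^{-\epsilon/2}$.

Put $\omega(\pi)=Q(\pi)/w(\pi)$, and let $x$ be the end of $\pi$. The
construction gives
\begin{equation}
 \omega(\pi)\le L^Cm^{-R}\nu_z^{-(|\pi|-R)}(u_R/x)^z
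 \le e^{O(R)}\nu_z^{-|\pi|}(v/x)^z
 \le e^{O(R)}N^{-[1+\Phi(s)]/2}.
 \label{omega}
\end{equation}
By (c), every stretch of an arm that leads outwards from $u$ to $u'$ in $k$
links satisfies
\begin{equation}
 1\le e^{O(R)}\,\nu_z^k\,(u'/u)^z .
 \label{stretch}
\end{equation}
Inside the body, $e^{O(R)}$ can be replaced by $L^C$.

\emph{Concentration.} Let $Z_a$ be the sum of $\omega(\pi)$ over the arms of
type $a$ that are present in $G_N$. Lemma~\ref{pattern} gives
$\E Z_a=1+O(N^{-c})$. Up to the same relative error, the second moments are
\begin{equation}
 \sum_\pi Q(\pi)\sum_{\pi'}\omega(\pi')\,\frac{w(\pi\cup\pi')}{w(\pi)},
 \label{second}
\end{equation}
summed over compatible arms. Fix $\pi$. Then $\pi'$ splits into stretches of
$\pi$ and \emph{detours}, which use no link of $\pi$ and have no interior
node on it. We call the pair \emph{crossing} if some detour ends on $\pi$.

Suppose that $p\ge1$ detours end on $\pi$. They may be followed by one more
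detour with a free end $x'$. The lengths of the detours and their end points
on $\pi$ can be chosen in $L^{O(p)}$ ways. By Lemma~\ref{upper}, a $k$-link
detour from $u$ to $u'$ contributes at most $L^C\nu_z^k(u'/u)^z/u'$. For each
stretch we insert (\ref{stretch}).

The factors $\nu_z^k(u'/u)^z$ telescope and cancel against the middle bound
in (\ref{omega}). Each detour ending on $\pi$ leaves a factor
$1/u'\le N^{-\epsilon/2}$, and the free end leaves $\sum_{x'}1/x'\le L+1$.
The crossing pairs thus contribute at most
\begin{equation}
 \sum_{p\ge1}\bigl(e^{O(R)}N^{-\epsilon/2}\bigr)^p\le N^{-c}
 \label{cross}
\end{equation}
to (\ref{second}). This holds whether or not the two types are equal.

In a noncrossing pair, the arms share an initial part $\rho$ and never meet
again. If $\rho$ contains the whole stem, we telescope inside the body and
use the first bound in (\ref{omega}). The contribution is at most
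$L^Cm^{-R}$.

Otherwise $\rho$ ends where the index sequences of the two stems first
differ, and $w(\pi\cup\pi')=w(\pi)w(\pi')/w(\rho)$. The inner summand of
(\ref{second}) is then $Q(\pi')/w(\rho)$. The arms with a given stem index
sequence that begin with $\rho$ have $Q$-mass at most
$(1+O(e^{-cR}))\,m^{-(R-1)}w(\rho)$. There are $m^{R-1}$ index sequences, so
these pairs contribute at most $1+O(e^{-cR})$.

Altogether $\operatorname{Var}Z_a=O(e^{-cR})$. Hence $Z_1Z_2\ge1/4$ with
probability $1-O(e^{-cR})$.

\emph{Competing routes.} Give a pair of present arms of types 1 and 2 the
mass $\omega(\pi)\omega(\pi')$. By (\ref{cross}), the crossing pairs have
expected mass $O(N^{-c})$. Every other pair forms a path $\Pi$ through $v$
with at most $K$ links.

Suppose that $\Pi$ is not the only shortest path between its ends. Then some
detour joins two of its nodes and is no longer than the part of $\Pi$ between
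them. If these nodes are $u$ and $u'$, at $k$ and $k'$ links from $v$, the
detour has at most $k+k'$ links. Cutting out its part between the first and
the last visit to the core turns it into a path of $\bar G$.

We use Lemma~\ref{pattern}(ii), Lemma~\ref{upper} with $z=1/2$, and
(\ref{barrier}). The expected mass of the pairs with such a detour is at most
\[
 L^C\max\,\nu^{k+k'}(uu')^{-1/2}\le L^Ce^{-2R}.
\]
By Markov's inequality, with probability $1-O(e^{-cR})$ the pairs that form
unique shortest paths have mass at least $1/8$. Different such pairs have
different ordered ends. The last bound in (\ref{omega}) now gives their
number.
\end{proof}

\begin{lemma}\label{diam}
The diameter of $G_N$ is w.h.p.\ at most $K+C\log L$.
\end{lemma}

\begin{proof}
Let $N'=N-\lceil N/D^2\rceil$, and call the nodes above $N'$ \emph{late}. We
apply Lemma~\ref{lower} to $G_{N'}$, with $R$ of order $\log L$ and all
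$v\in[N'/2,N']$. By Markov's inequality, w.h.p.\ at least half of these nodes
satisfy its conclusion. Each pair is counted by at most $K+1$ nodes. So, for
some constant $C_1$, at least $N^2L^{-C_1}$ ordered pairs of $G_{N'}$ are
\emph{close}, meaning at distance at most $K$.

Fix a large $C_2$. We claim that w.h.p.\ every node of $G_{N'}$ has
$L^{C_2}$ nodes within distance $O(\log L)$ in $G_{N'}$, and that every late
node is within distance $O(\log L)$ of $G_{N'}$.

First take $u\le N^\theta$, with $\theta>0$ small. Starting at time
$N^\theta$ from $U=\{u\}$, we double $U$ repeatedly by adding new neighbors.
When $|U|=2^k$, we wait until $\log j$ has grown by $C(1+\theta L2^{-k})$,
where $C$ depends only on $m$. By (\ref{rule}), the first link of node $j$
hits $U$ with probability at least $2^k/(2mj)$. Chernoff's bound shows that
fewer than $2^k$ new neighbors appear with probability at most
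$N^{-2\theta}$. For small $\theta$, the required $O(\log L)$ rounds end
before time $N^{1/2}$. A union bound proves the claim for all
$u\le N^\theta$.

Next take $x>N^\theta$, and let $\Gamma_k$ be the set reached from $x$ by at
most $k$ up steps. Put $p=\lceil2/\theta\rceil$, and choose $k=O(\log L)$
with $2^{k-p}\ge L^{C_2}$. If $\Gamma_k$ meets $[1,N^\theta]$, the previous
case applies, so suppose that it does not. On the event $\max d_u\le D$, any
given links have given targets with probability at most $\prod D/(j-1)$.

Suppose that breadth first search of $\Gamma_k$ finds $p$ links that lead to
nodes already seen. Together with the search paths to their ends, they form a
configuration of $O(\log L)$ links. Summing over its target, each tree link
contributes at most $D$, and each of the $p$ other links contributes at most
$L^CN^{-\theta}$. The expected number of such configurations, over all $x$,
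is at most $N^{1-p\theta}L^{O(\log L)}=o(1)$.

We may thus assume that $|\Gamma_{n+1}|\ge2|\Gamma_n|-p$ for $n<k$. Also
$|\Gamma_{n+1}|>|\Gamma_n|$, since the oldest node of $\Gamma_n$ links to the
outside. Hence $|\Gamma_k|\ge2^{k-p}$, which proves the claim for $x\le N'$.

If $x$ is late and $\Gamma_k$ avoids $G_{N'}$, then $\Gamma_k$ contains a
tree of $n=\lceil L\rceil$ late nodes grown by up steps. Such a tree has at
most $C^n$ shapes, and each of its links contributes at most $3/D$. The
expected number of these trees is at most $NC^n(3/D)^{n-1}=o(1)$. This
completes the proof of the claim.

Now condition on $G_{N'}$. Take two of its nodes, and let $U$ and $U'$ be
their neighborhoods from the claim. The set $X$ of nodes with at least
$NL^{-C_1}/2$ close partners has at least $NL^{-C_1}/2$ elements. A late node
sends its first link to $U$ and its second to $X$ with conditional
probability at least $|U||X|/(2mN)^2$. For large $C_2$, some node in the
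first half of the late period does so, except with probability $N^{-3}$.

In the same way, some node in the second half joins $U'$ to a close partner
of the element of $X$ just reached. The two nodes are then within distance
$K+O(\log L)$. A union bound over all pairs finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound on $l_i$ is Lemma~\ref{lower}, with $R$ a small multiple of
$y$.

For the upper bound, let ${\cal G}_N$ be the event of Lemma~\ref{diam}, and
put $K'=K+C\log L$. On ${\cal G}_N$, a shortest path through $i$ splits into
two paths from $i$ of total length at most $K'$. In each of them we cut out
the part between the first and the last visit to the core. This leaves two
paths of $\bar G$ that share no link, and no node except $i$ and possibly the
core. They determine the two original ends up to $N_0^2$ choices.

By Lemma~\ref{upper}, the $k$-link paths from $i$ have total weight at most
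$L^C\nu_z^k(N/i)^z$. With $z=z(\tau_i/L)$, Lemma~\ref{pattern}(ii) gives
\[
 \E[\,l_i;\,{\cal G}_N]\le\frac{L^C}{N}\,\nu_z^{K'}\Bigl(\frac Ni\Bigr)^{2z}
 \le L^{C}N^{\Phi(\tau_i/L)} .
\]
Markov's inequality completes the proof.
\end{proof}

\section{Scaling of the load with the degree}

We now eliminate the age. The process $\xi$ reaches degree $d$ at a time
$\sigma_d$ that is a sum of independent exponentials with means
$\lambda j^{-\alpha}$, $m\le j<d$. Put
\begin{equation}
 t(d)=\frac{\lambda\,d^{1-\alpha}}{1-\alpha}.
\end{equation}
Chebyshev's inequality gives $\sigma_d/t(d)\to1$ in probability. For fixed
$\delta>0$ and large $d$, Chernoff's bound with a parameter of order
$d^\alpha$ gives
\begin{equation}
 \Prob\bigl(\sigma_d\le(1-\delta)t(d)\bigr)\le e^{-c_\delta d}.
 \label{fast}
\end{equation}

\begin{theorem}\label{degree}
Fix $\epsilon>0$. If $i\ge N^\epsilon$ and $\tau_i/\log L\to\infty$, then
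w.h.p.
\begin{equation}
 \log l_i=(1+o(1))\,L\,\Phi\bigl(t(d_i)/L\bigr).
 \label{law}
\end{equation}
If $\alpha>0$, $t(d)/\log L\to\infty$ and $t(d)\le(1-\epsilon)L$, then
w.h.p.\ (\ref{law}) holds for all but a vanishing fraction of the nodes of
degree exactly $d$.
\end{theorem}

\begin{proof}
The function $\Phi$ is 1-Lipschitz, and $\Phi(s)\ge s\Phi(1)$ on $[0,1]$.
Lemma~\ref{pattern}(iii) gives $t(d_i)/\tau_i\to1$ in probability, so the
first statement follows from Theorem~\ref{main}.

For the second, write $t=t(d)$ and fix a small $\delta>0$. The expected time
that $\xi$ spends at $d$ during $[(1-\delta)t,(1+\delta)t]$ is at least
$cd^{-\alpha}$. On some unit subinterval, the $L^C$-Lipschitz function
$\Prob(\xi_\tau=d)$ therefore has average at least $L^{-C}$. We apply
Lemma~\ref{pattern}(iii) and Chebyshev's inequality to the nodes with ages in
this subinterval. It follows that w.h.p.\ at least $Ne^{-(1+2\delta)t}$ nodes
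have degree $d$.

Three groups of nodes are negligible against this number. The first consists
of the nodes of age above $(1+3\delta)t$, of which there are at most
$Ne^{-(1+3\delta)t}$. The second consists of the nodes of degree $d$ and age
below $(1-\delta)t$. By (\ref{fast}) and Lemma~\ref{pattern}(iii), their
expected number is at most $2Ne^{-c_\delta d}+o(1)$, and $d/t\to\infty$
because $\alpha>0$.

The third group consists of the nodes of intermediate age whose error in
Theorem~\ref{main} exceeds $y=4\delta t/c$. On ${\cal G}_N$ their expected
number is at most $Ne^{-(1-\delta)t-4\delta t}$. All other nodes of degree
$d$ satisfy $\log l_i=L\Phi(t/L)+O(\delta t)$. We let $\delta\to0$.
\end{proof}

For $t(d)\ll L$, Eqs.~(\ref{shape}) and (\ref{law}) reduce to
Eq.~(\ref{intro}). For $\alpha>0$ the degree tail is
$e^{-(1+o(1))t(d)}$~\cite{krl}, so in this range the load is its reciprocal
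to leading order in the exponent. This is the Weibull counterpart of the rule
proposed in Ref.~\cite{ns}. For larger degrees the concavity of $\Phi$ brings
the load below that rule.

Over the whole range of Theorem~\ref{degree}, the ratio $\log l/\log d$
diverges. Hence no finite exponent $\beta(\alpha)$ describes large networks.
In the range of Eq.~(\ref{intro}), doubling the degree raises the load to the
power $2^{1-\alpha}+o(1)$, where a power law would multiply it by a constant.

The load distribution follows in a similar way.

\begin{theorem}\label{tail}
For $1\le x\le N^c$, the fraction $F(x)$ of nodes with load at least $x$
satisfies, w.h.p.,
\begin{equation}
 \frac1x\,L^{-C}e^{-C(\log x)^2/L}\le F(x)\le\frac{CL}{x}.
\end{equation}
In particular, $F(x)=x^{-1+o(1)}$ for $\log\log N\ll\log x\ll\log N$.
\end{theorem}

\begin{proof}
By Lemma~\ref{diam} the mean load is at most $CL$, which gives the upper
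bound. For the lower bound, choose $\tau$ with
$L\Phi(\tau/L)=\log x+C\log L$. Equation~(\ref{shape}) gives
$\tau\le\log x+O(\log L+(\log x)^2/L)$. A fraction of at least $ce^{-\tau}$
of all nodes have ages in $[\tau,\tau+1]$. By Theorem~\ref{main} and Markov's
inequality, w.h.p.\ at least half of them have load at least $x$.
\end{proof}

The cumulative tail $1/x$ corresponds to the load exponent 2 in the
convention of Ref.~\cite{goh}. It depends on neither $\alpha$ nor $m$, and it
appears although the degrees have no power-law tail.

\section{Overall performance}

Suppose that every node can handle the same fixed amount of traffic, and that
every node spreads its own traffic evenly over all destinations. The largest
sending rate that avoids congestion is then proportional to $1/\max_il_i$.

\begin{theorem}\label{max}
W.h.p., $\max_i l_i=N^{\Phi(1)+o(1)}$.
\end{theorem}

\begin{proof}
For the lower bound, apply Theorem~\ref{main} to $i=\lceil N^\epsilon\rceil$
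and let $\epsilon\to0$.

For the upper bound, fix an integer $p\ge3$, and take $q=p+1$ and $z=z(1)$.
Let $b_k(v)$ count the nodes within distance $k\le2L$ of $v$ in $\bar G$. The
breadth first search paths from $v$ to any $p$ of them form a tree. We build
this tree one branch at a time. Each branch, possibly empty, starts at one of
$O(L)$ nodes. By Lemma~\ref{upper} it contributes a total weight of at most
$L^C\nu_z^kN^z$. Lemma~\ref{pattern}(ii) thus gives
\[
 \E\,b_k(v)^p\le\bigl(L^C\nu_z^kN^z\bigr)^p .
\]
By Markov's inequality and a union bound, w.h.p.\
$b_k(v)\le\nu_z^kN^{z+2/p}$ for all $v$ and $k$. The corresponding ball of
$G_N$ has at most $N_0$ more nodes.

On ${\cal G}_N$, the ends of a shortest path through $v$ lie in balls around
$v$ whose radii add up to at most $K'$. For every $v$ we obtain
\[
 l_v\le L^CN^{-1}\nu_z^{K'}N^{2z+4/p}=N^{\Phi(1)+4/p+o(1)} .
\]
Since $p$ is arbitrary, the theorem follows.
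\end{proof}

For $\alpha=0$ the formulas are elementary. We have $\lambda=1/m$,
$A(z)=m/z$ and $B(z)=m^2/[z(1-z)]$, so that
\begin{equation}
 \nu_z=\frac{m+\sqrt{m^2-4mz(1-z)}}{2z(1-z)} .
\end{equation}
As a check, $\nu=2m+2\sqrt{m(m-1)}$ is the uniform attachment limit of the
growth rate in Refs.~\cite{hz,hhr}. For $m=3$, the case studied in
Ref.~\cite{pp}, the minimum in (\ref{Phi}) at $s=1$ lies near $z=0.175$, and
$\Phi(1)\approx0.60$. Thus even uniform attachment produces a node with about
$N^{0.6}$ times the mean load.

\section{Conclusion}

We have determined the load of individual nodes in sublinear preferential
attachment networks with loops, up to a power of $\log N$. The load grows as
a stretched exponential of the degree, its distribution has exponent 2, and
the capacity of the network falls as $N^{-\Phi(1)+o(1)}$. These laws replace
the scaling $l\sim d^{\beta(\alpha)}$ and the Weibull load tail of
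Ref.~\cite{pp} for every $\alpha<1$. Light-tailed degrees therefore do not
protect a growing network from bottlenecks under shortest path routing.

The statements are asymptotic. At $N=10^5$ the logarithmic factors need not
be small, so a power law may still fit the limited range of degrees seen in a
simulation. We have not determined these factors, which decide the load of
nodes of bounded degree. The linear case $\alpha=1$ and the dynamics of TCP
traffic also lie outside the present analysis.

\end{document}
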